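\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\mfR}{\mathfrak R}
\newcommand{\mfp}{\mathfrak p}
\newcommand{\free}{\mathrm{Free}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Runge towers, equivariant liftings,\\ and stationary solutions of linear PDE}
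\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Slutsky, Sodin and Wennman proved that equivariant Borel liftings exist when the action has a Borel toast and the structure group admits Runge approximation on all disjoint families of the permitted shapes. We replace these hypotheses by a strictly weaker one, the existence of a Runge tower. For hyperfinite actions and Fr\'echet structure groups, we show that it is also necessary. As an application, we determine all constant coefficient systems that have a stationary solution for every compatible stationary right-hand side. A single equation has this property exactly when no irreducible factor of its symbol has a power of a real linear form as its principal part. We decide when an equivariant Borel right inverse exists for all systems in two variables, and for all second order operators with real principal part. Finally, we show that the Borel version of Weiss's theorem on entire functions fails in $\C^n$ for $n\ge2$.
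\end{abstract}

\section{Introduction}

\subsection{Equivariant liftings}
Existence theorems in analysis are often proved by exhausting the space with balls around a chosen origin. Equivariant analysis asks which of them survive when no origin may be chosen. The subject goes back to Weiss~\cite{W}, who built non-constant measurable entire functions over every free probability-preserving action of $\C$. Tsirelson~\cite{T} later found stationary random vector fields with constant non-zero divergence.

Slutsky, Sodin and Wennman~\cite{SSW} isolated a general principle in the Borel category. Their main theorem produces an equivariant lifting from two hypotheses on a cofinal invariant class $\mfR$ of compact sets. The orbits must be exhausted by a Borel toast with regions in $\mfR$, and \emph{every} finite disjoint family in $\mfR$ must admit Runge approximation. They deduced an equivariant Weierstrass theorem (see also~\cite{SSW2}), and equivariant right inverses to elliptic operators and to the heat operator in two or more space variables. For actions of $\C^n$, Gl\"ucksam and Weiss~\cite{GW} constructed measurable entire functions by cutting orbits along hyperplanes, and Duckworth and Slutsky~\cite{DS} made such functions separate points. Both results discard a null set.

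The purpose of this paper is to find the exact hypothesis in the lifting theorem, and then to use it in both directions.

\subsection{An equivariant Ehrenpreis--Malgrange theorem}
Every non-zero constant coefficient operator $P(D)$ maps $C^\infty(\R^d)$ onto itself. There are two natural equivariant versions of this fact. The first asks that every stationary random smooth function be distributed as $P(D)u$ for some stationary $u$. The second asks for an equivariant Borel right inverse on the non-periodic functions. For the classical evolution equations, Theorems~\ref{C} and~\ref{D} give the following answers.
\begin{center}
\begin{tabular}{lcc}
Operator & Stationary solutions & Borel inverse\\\hline
heat, Schr\"odinger or wave, one space variable & no & no\\
Klein--Gordon, one space variable & yes & no\\
any of these, two or more space variables & yes & yes
\end{tabular}
\end{center}
The case of the heat operator in the last row is due to~\cite{SSW}.

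\section{Our results}

\subsection{The main theorem}
\subsubsection{Standing assumptions}

\paragraph{1.} A locally compact Polish group $G$ acts freely and in a Borel way on a standard Borel space $X$. We fix an exhaustion $B_1\subseteq B_2\subseteq\cdots$ of $G$ by compact neighborhoods of the identity, and put $B_0=\varnothing$. In $\R^d$, $B_r$ is the closed ball of radius $r>0$. Actions of $\R^d$ are called flows.

\paragraph{2.} The group $G$ acts continuously, by automorphisms $\tau^g$, on a Polish group $H$. The topology of $H$ is generated by group seminorms $0=\|\cdot\|_0\le\|\cdot\|_1\le\cdots$, and $H$ is complete for the family of pseudometrics $\|h_1h_2^{-1}\|_k$. When we call $H$ a \emph{Fr\'echet space}, the seminorms are understood to be homogeneous.

In~\cite{SSW} the topology comes from a \emph{$\tau$-family}. This is a complete family of seminorms $\|\cdot\|_K$, increasing in the compact set $K\subseteq G$, with $\|\tau^gh\|_K=\|h\|_{Kg}$. Given one, we take $\|\cdot\|_k=\|\cdot\|_{B_k}$ for $k\ge1$. We then call compact sets $K_1,\dots,K_m$ \emph{independent} if for all $h_1,\dots,h_m\in H$ and $\eta>0$ some $h\in H$ satisfies $\|hh_i^{-1}\|_{K_i}<\eta$ for every $i$. The $\mfR$-Runge property of~\cite{SSW} says that all finite disjoint families in $\mfR$ are independent.

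\paragraph{3.} A \emph{lifting problem} consists of Borel actions of $H\rtimes_\tau G$ on a standard Borel space $Z$ and of $G$ on a standard Borel space $Y$, an equivariant Borel surjection $\pi:Z\to Y$ whose fibers are the $H$-orbits, and an equivariant Borel map $\phi:X\to Y$. A solution is an equivariant Borel $\psi:X\to Z$ with $\pi\circ\psi=\phi$. The pair $(X,H)$ has the \emph{lifting property} if every lifting problem has a solution.

\paragraph{4.} A \emph{cross-section} is a Borel set $C\subseteq X$ that meets every orbit and for which the sets $Ux$, $x\in C$, are disjoint for some neighborhood $U$ of the identity. A \emph{tower} is a cross-section with Borel equivalence relations $E_0\subseteq E_1\subseteq\cdots$ that have finite classes and whose union is the orbit relation on $C$. The action is \emph{hyperfinite} if it has a tower. All free flows and all actions with a toast are hyperfinite. A map $a$ defined on $S\subseteq X$ is \emph{equivariant} if $a(gx)=g\cdot a(x)$ whenever $x,gx\in S$.

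\subsubsection{The main result}
\begin{definition}
Let $S$ be an $E_{n+1}$-class of a tower. A weight $k:S\to\N$ is \emph{admissible} if, for every $a:S\to H$ that is equivariant on each $E_n$-class and every $\eta>0$, there is an equivariant $b:S\to H$ with
\[\|b(x)a(x)^{-1}\|_{k(x)}<\eta\qquad(x\in S).\]
A \emph{Runge tower} is a tower with Borel functions $k_n:C\to\N$ such that $k_n$ is admissible on every $E_{n+1}$-class, and $k_n(x)\to\infty$ for every $x\in C$.
\end{definition}

\begin{main}\label{A}
\emph{(i)} If $X$ has a Runge tower, then $(X,H)$ has the lifting property. A Borel $\mfR$-toast together with the $\mfR$-Runge property yields a Runge tower.

\emph{(ii)} Let $H$ be a Fr\'echet space and let the action be hyperfinite. Then $(X,H)$ has the lifting property if and only if $X$ has a Runge tower.
\end{main}

Part (i) contains the main theorem of~\cite{SSW}. For flows, it is enough to approximate on two sets at a time. Let $N$ be a unit vector, and write $g'$ for the projection of $g\in\R^d$ to $N^\perp$. A \emph{wall} with normal $N$ and slope $\eps$ is a graph $\{g:g\cdot N=w(g')\}$ with $w$ an $\eps$-Lipschitz function. Walls of slope $0$ are hyperplanes.

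\begin{main}\label{B}
Let $G=\R^d$, let $H$ carry a $\tau$-family, let $N_1,\dots,N_d$ be a basis of unit vectors, and let $\eps\ge0$. Suppose that two compact sets are independent whenever they lie strictly on opposite sides of a wall with slope $\eps$ and with one of the normals $N_j$.

\emph{(i)} If $\eps>0$, then every free Borel flow has a Runge tower.

\emph{(ii)} If $\eps=0$, then for every free Borel flow and every Borel probability measure on it, some invariant Borel set of full measure has a Runge tower.
\end{main}

\subsection{Applications of the main theorem}
Put $\cF=C^\infty(\R^d,\C)$, $D=-i\partial$ and $\tau^gu=u(\cdot+g)$. Let $P$ be a $q\times p$ matrix of polynomials, and let $J\subseteq\C[\zeta]^p$ be the module generated by its rows. Set
\[M=\C[\zeta]^p/J,\qquad H=\ker P(D)\subseteq\cF^p,\qquad Y=P(D)\cF^p.\]
Thus $Y$ consists of the right-hand sides that satisfy the compatibility conditions. Its elements with no non-zero period form the set $\free(Y)$. A \emph{zero divisor} is a polynomial that annihilates a non-zero element of $M$. Principal parts of polynomials are considered up to non-zero constant factors.

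\begin{main}\label{C}
The following are equivalent.
\begin{itemize}
\item[\emph{(a)}] No zero divisor has a power of a real linear form as its principal part.
\item[\emph{(b)}] For every Borel probability measure on $\free(Y)$, the map $P(D)$ has an equivariant Borel right inverse on an invariant Borel set of full measure.
\item[\emph{(c)}] Every stationary random element of $Y$ is distributed as $P(D)u$ for some stationary random element $u$ of $\cF^p$.
\end{itemize}
\end{main}

For a scalar $P\ne0$ we have $Y=\cF$, and it suffices to test (a) on the irreducible factors of $P$. For the divergence in dimension $d\ge2$ the module $M$ is torsion-free, so (a) holds. This recovers Tsirelson's example.

\begin{main}\label{D}
Call $P$ \emph{Borel invertible} if $P(D)$ has an equivariant Borel right inverse on all of $\free(Y)$.

\emph{(i)} For $d=2$, a system is Borel invertible if and only if no zero divisor has a product of real linear forms as its principal part.

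\emph{(ii)} For any $d$, a system is not Borel invertible if the principal part of some zero divisor is a product of real linear forms that span a space of dimension at most two.

\emph{(iii)} A scalar $P$ is Borel invertible if its principal part has no non-trivial zero on some real two-dimensional subspace.
\end{main}

By (ii) and (iii), a scalar second order operator with real principal part of signature $(p_+,p_-)$ is Borel invertible if and only if $\max(p_+,p_-)\ge2$.

\subsection{Lack of Borel entire functions}
Let $\mathcal O(\C^n)$ be the space of entire functions, with the seminorms $\max_K|f|$.

\begin{main}\label{E}
Let $n\ge2$.

\emph{(i)} There is a free continuous action of $\C^n$ on a compact metric space $X$ such that, for every equivariant Borel $F:X\to\mathcal O(\C^n)$, the function $F(y)$ is constant for comeager many $y$.

\emph{(ii)} There is no cofinal invariant class $\mfR$ for which $\mathcal O(\C^n)$ has the $\mfR$-Runge property.
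\end{main}

By (i), the null sets in~\cite{GW,DS} cannot be avoided. By (ii), the main theorem of~\cite{SSW} never applies to $H=\mathcal O(\C^n)$. Theorem~\ref{B}(ii) does apply to this group, by Lemma~\ref{flat} for the Cauchy--Riemann system. So Theorem~\ref{A}(i) is strictly more general.

Two questions remain. We prove necessity in Theorem~\ref{A} only for Fr\'echet spaces over hyperfinite actions. Also, for $d\ge3$, Theorem~\ref{D} stops short of an algebraic description of all Borel invertible systems.

\section{Preliminaries}

\subsection{Borel selection}
We use the following standard facts.

(B1) Cross-sections exist~\cite{K1}. For flows they can be taken \emph{$1$-dense}, meaning $B_1C=X$; see~\cite[\S3.1]{SSW2}. By the Luzin--Novikov theorem, quantifying over the points of $C$ in an orbit preserves Borelness. There is also a Borel $\sigma:X\to G$ with $\sigma(y)y\in C$ for all $y$ and $\sigma=e$ on $C$. Hence equivariant Borel maps on $C$ extend to equivariant Borel maps on $X$. In the classes of a finite Borel equivalence relation, \emph{base points} can be chosen in a Borel way.

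(B2) In a lifting problem, $\pi$ has a Borel right inverse. For $z,z'$ in one fiber, an $h$ with $hz=z'$ can be chosen in a Borel way. These statements follow from Burgess's theorem and~\cite[Thm.~7.1.2]{BK}; see~\cite[\S4.3]{SSW}.

(B3) A locally finite Borel graph has a Borel maximal independent set. If its degrees are less than $m$, it has a proper Borel $m$-coloring~\cite{KST}.

\subsection{Constant coefficient systems}
On $\cF^p$ and its closed invariant subspaces we use the $\tau$-family
\[\|u\|_K=\max_{|\alpha|\le\operatorname{diam}K}\ \max_K|\partial^\alpha u|.\]
Let $J=J_1\cap\dots\cap J_s$ be a minimal primary decomposition, with primes $\mfp_i$ and varieties $V_i\subseteq\C^d$. The zero divisors are the elements of $\bigcup\mfp_i$. Let $H_i\subseteq H$ be the space of solutions of the equations in $J_i$. We need two consequences of the Ehrenpreis--Palamodov fundamental principle~\cite{E,P1}, \cite[Ch.~8]{Bj}.

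(F1) The space $Y$ is closed. A row $T$ of polynomials with $T(D)H=0$ belongs to $J$.

(F2) We have $H=H_1+\dots+H_s$. For each $i$ there are finitely many polynomial vectors $A(x,\zeta)$ such that the functions $A(x,\zeta)e^{ix\cdot\zeta}$, $\zeta\in V_i$, belong to $H_i$ and span a dense subspace of it.

We also use the solvability of weakly hyperbolic equations in Gevrey classes~\cite{L}, \cite[\S12.7]{H}. Recall that Gevrey classes of order greater than one contain cutoff functions.

(F3) Let $Q$ have principal part $\prod_{i=1}^m(v_i\cdot\zeta)$, where the real vectors $v_i$ lie in an open half-space bounded by a hyperplane through $0$. Fix a Gevrey order strictly between $1$ and $m/(m-1)$. For every compactly supported Gevrey function $\varphi$ there is a Gevrey function $w$ with
\[Q(-D)w=\varphi,\qquad \supp w\subseteq\supp\varphi+\textstyle\sum_i\R_{\ge0}v_i.\]

Finally, we use Carlson's theorem in the following form.

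(F4) Let a function be holomorphic near a closed half-plane, of exponential type there, and bounded on the boundary line. If it decays exponentially along one half of that line, then it vanishes identically.

\subsection{Points at infinity}
Let $\mfp$ be a prime ideal with variety $V$. Denote by $V_\infty$ the complex cone of common zeros of the principal parts of the elements of $\mfp$.

\begin{lemma}\label{curve}
\emph{(i)} If a non-constant homogeneous polynomial vanishes on $V_\infty$, then one of its powers is the principal part of an element of $\mfp$.

\emph{(ii)} Let $\theta\in V_\infty\setminus\{0\}$ and $\zeta_0\in V$. There is a map $\zeta(z)$ into $V$, holomorphic in $\omega=\log z$ near a half-plane $\Re\omega\ge a$, such that $\zeta(z)=z\theta+o(|z|)$ uniformly as $|z|\to\infty$. Every entire function that vanishes on its image vanishes at $\zeta_0$.
\end{lemma}
\begin{proof}
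Part (i) is the Nullstellensatz for the ideal generated by the principal parts. For (ii), note that $\theta$ represents a point at infinity of the projective closure of $V$. Any two points of an irreducible variety lie on an irreducible curve in it~\cite[\S6]{M}. Take such a curve through $\zeta_0$ and that point, and parametrize a branch at the latter by its Puiseux series. An entire function vanishing on the branch vanishes on the whole affine curve, by irreducibility.
\end{proof}

\section{Equivariant Borel liftings}

\subsection{Reduction to a sequence of equations}
Fix a tower. Let $\cA_n$ be the group of Borel maps $C\to H$ that are equivariant on each $E_n$-class. Such a map can be prescribed freely at the base points, and $\cA_0\supseteq\cA_1\supseteq\cdots$. Consider the condition
\begin{equation}\label{lim}
\text{for every sequence }a_n\in\cA_n\text{ there are }b_n\in\cA_n\text{ with }b_{n+1}=b_na_n\text{ for all }n.
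\end{equation}
This is the vanishing of a derived projective limit. Theorem~\ref{A} is thus a Borel relative of Palamodov's Mittag-Leffler criterion~\cite{P2}.

\begin{lemma}\label{red}
Condition~\eqref{lim} implies the lifting property. For abelian $H$ the two are equivalent.
\end{lemma}
\begin{proof}
Consider a lifting problem. By (B2) we can lift $\phi$ at the base points of $E_n$. This gives a Borel lifting $\delta_n:C\to Z$ that is equivariant on each $E_n$-class. In the same way we find $a_n\in\cA_n$ with $\delta_n=a_n\delta_{n+1}$. Take $b_n$ from~\eqref{lim}. Then $b_{n+1}\delta_{n+1}=b_n\delta_n$, so this lifting does not depend on $n$. It is therefore equivariant on $C$, and it extends to $X$.

Now let $H$ be abelian, written additively, and let $a_n\in\cA_n$. Extend $a_n$ to $X$ by $a_n(y)=\tau^{\sigma(y)^{-1}}a_n(\sigma(y)y)$. For each $g$ and $y$, the sum
\begin{equation}\label{coc}
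c(g,y)=\sum_n\bigl(a_n(gy)-\tau^ga_n(y)\bigr)
\end{equation}
has finitely many non-zero terms, and $c(g'g,y)=c(g',gy)+\tau^{g'}c(g,y)$. Let $G$ act on $Z=X\times H$ by $g(y,h)=(gy,\tau^gh+c(g,y))$, and let $H$ act by translation. A lifting of the identity of $X$ is a Borel map $\beta:X\to H$ with
\begin{equation}\label{cob}
\beta(gy)=\tau^g\beta(y)+c(g,y).
\end{equation}
Put $s_n=a_0+\dots+a_{n-1}$. If $x$ and $gx$ are $E_n$-equivalent, then $c(g,x)=s_n(gx)-\tau^gs_n(x)$. So $b_n=s_n-\beta$ belongs to $\cA_n$, and these maps satisfy~\eqref{lim}.
\end{proof}

\begin{corollary}\label{sum}
Let the action be hyperfinite, and let an abelian $H$ be the sum of closed invariant subgroups $H_1,\dots,H_s$. If every $(X,H_i)$ has the lifting property, then so does $(X,H)$.
\end{corollary}
\begin{proof}
Condition~\eqref{lim} passes to $\bigoplus H_i$. A lifting problem for $H$ is also one for $\bigoplus H_i$, acting through the sum map.
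\end{proof}

\subsection{Sufficiency}
Suppose that $H$ carries a $\tau$-family. Let $S_1,\dots,S_m$ be the $E_n$-classes in an $E_{n+1}$-class with base point $o$. For a weight $k$, put
\begin{equation}\label{Ki}
K_i=\bigcup\{B_{k(go)}\,g:\ go\in S_i\}.
\end{equation}
An equivariant map on $S_i$ has the form $go\mapsto\tau^gh_i$. Hence \emph{$k$ is admissible whenever the non-empty sets among the $K_i$ are independent}.

\begin{proof}[Proof of Theorem~\ref{A}(i)]
We verify~\eqref{lim}. Put $f_0=e$. Given $f_n\in\cA_n$, choose $f_{n+1}\in\cA_{n+1}$ such that $r_n=f_{n+1}(f_na_n)^{-1}\in\cA_n$ satisfies
\[\|r_n(x)\|_{k_n(x)}<2^{-n}\qquad(x\in C).\]
By admissibility, the suitable values of $f_{n+1}$ at a base point form a non-empty open subset of $H$. As in~\cite{SSW}, taking the first suitable term of a dense sequence makes $f_{n+1}$ Borel.

Since $k_n\to\infty$ pointwise, $\sum_n\|r_n(x)\|_k<\infty$ for all $x$ and $k$. By completeness, the pointwise limit $t_n=\lim_m r_m\cdots r_{n+1}r_n$ exists. It belongs to $\cA_n$, and $t_n=t_{n+1}r_n$. For $b_n=t_nf_n$ we obtain $b_na_n=t_{n+1}r_nf_na_n=b_{n+1}$.

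Next, assume the hypotheses of~\cite{SSW}. The regions of level $n$ of an $\mfR$-toast are disjoint, have shapes in $\mfR$, and lie in regions of level $n+1$. Every compact part of an orbit lies in some region. Take any cross-section $C$. Let the $E_n$-classes be the traces on $C$ of the regions of level $n$, together with the remaining singletons. Let $k_n(x)$ be the largest $k\le n$ for which $B_kx$ lies in a region of level $n$, or $0$ if there is none. Then $k_n\to\infty$. The non-empty sets~\eqref{Ki} lie in disjoint members of $\mfR$, so they are independent.
\end{proof}

\subsection{Necessity}
Theorem~\ref{A}(ii) follows from the next proposition with $X'=X$. The general form is needed for Theorem~\ref{C}.

\begin{proposition}\label{wild}
Let $H$ be a Fr\'echet space, and fix a tower on $X$. There is a cocycle $c$ of the form~\eqref{coc} with the following property. If $X'\to X$ is an equivariant Borel map and the pullback of equation~\eqref{cob} has a Borel solution on $X'$, then $X'$ has a Runge tower.
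\end{proposition}
\begin{proof}
Let $S$ be an $E_{n+1}$-class and $k:S\to\{0,\dots,n\}$ a weight. For $a:S\to H$ put
\[q_k(a)=\inf_b\max_{x\in S}\|a(x)-b(x)\|_{k(x)},\]
where $b$ ranges over the equivariant maps $S\to H$. This is a continuous seminorm. The weight $k$ is admissible exactly when $q_k$ vanishes on the real vector space $\cA_n|_S$.

Given $a_0,\dots,a_{n-1}$, we choose $a_n\in\cA_n$ so that, on every $S$,
\begin{equation}\label{big}
q_k(s_n+a_n)>n\quad\text{for all non-admissible }k:S\to\{0,\dots,n\}.
\end{equation}
There are finitely many such $k$, and the kernels of the corresponding $q_k$ in $\cA_n|_S$ are proper subspaces. A large multiple of a vector outside their union satisfies~\eqref{big}. To make the choice Borel, consider only maps whose values at base points belong to a fixed dense sequence in $H$. These suffice to compute $q_k$ and to test admissibility. Since~\eqref{big} is an open condition, one of them satisfies it, and we take the first.

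The map $X'\to X$ is bijective on orbits, because $X$ is free. So the tower and the maps $a_n$ pull back to $X'$, and~\eqref{big} persists. Let $\beta$ be a solution on $X'$, and set
\[k_n(x)=\max\{k\le n:\ \|\beta(x)\|_k\le n\}.\]
Then $k_n\to\infty$ pointwise. The map $s_{n+1}-\beta$ is equivariant on each $E_{n+1}$-class, so $q_{k_n}(s_{n+1})\le n$ there. By~\eqref{big}, the weight $k_n$ is admissible.
\end{proof}

\section{Runge towers from walls}\label{sec:walls}
We now prove Theorem~\ref{B}. In this section all walls have slope $\eps$ and one of the normals $N_j$. Orbits are viewed as affine copies of $\R^d$, and $C$ is a $1$-dense cross-section.

\begin{lemma}\label{cut}
Let $\mathcal W$ be a family of walls. Suppose that each of the compact sets $K_1,\dots,K_m$ lies strictly on one side of each wall in $\mathcal W$, and that any two of them are separated by a wall in $\mathcal W$. Then they are independent.
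\end{lemma}
\begin{proof}
Use induction on $m$. Take a wall separating $K_1$ from $K_2$, and approximate separately on the sets on each of its sides. Then apply the hypothesis of Theorem~\ref{B} to the two unions.
\end{proof}

\subsection{Lipschitz walls}
We may assume $0<\eps\le1$. For each normal separately, we cover the orbits by flatter and flatter plates, around which walls can be bent.

Fix $j$. Write $g=(g',g_d)$ with $g_d=g\cdot N_j$, and for $l\ge1$ define the norm
\[|g|_l=\max\bigl(\eps100^{-l}|g'|,\ 10^{-l}|g_d|\bigr).\]
By (B3), choose a Borel subset of $C$ that is maximal among those with mutual $|\cdot|_l$-distances greater than $1/4$. Every point of $X$ is within $1/4+1/10<1/2$ of it. By a volume count, each of its points has fewer than $161^d$ others within distance $20$. So it splits into Borel sets $D_l^i$, $1\le i\le161^d$, in each of which mutual distances exceed $20$.

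We select one color on each orbit by the argument of Boykin and Jackson~\cite{BJ}; compare~\cite{CJ}. Let $i(y)$ be the least $i$ with
\[\liminf_{l\to\infty}\operatorname{dist}_l(y,D^i_l)\le1/2.\]
It exists by the pigeonhole principle. It is constant on orbits, because $|g|_l\to0$ uniformly on compact sets. A \emph{plate of level $l$} is an open $|\cdot|_l$-ball of radius $1$ centered at a point $x\in D_l^{i(x)}$. Every compact part of an orbit lies in some plate. Call a wall with normal $N_j$ \emph{$n$-clear} if it misses all these plates of levels at most $n$.

\begin{lemma}\label{bend}
Every hyperplane $\{g_d=t\}$ in an orbit is within vertical distance $7\cdot10^n$ of an $n$-clear wall.
\end{lemma}
\begin{proof}
Put $w_{n+1}=t$. We define $w_n,\dots,w_1$ in turn, so that $w_{l+1}$ is always $\eps10^{-l}$-Lipschitz. At step $l$, rescale the coordinates so that $|g|_l=\max(|g'|,|g_d|)$. Then $w_{l+1}$ is $1$-Lipschitz. Call the center $c$ of a plate of level $l$ \emph{near} if $|w_{l+1}(c')-c_d|\le3$. Let $\chi(g')=\min(1,(2-|g'|)_+)$, and put
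\[w_l(g')=w_{l+1}(g')+6\sum_{c\text{ near}}\chi(g'-c').\]
Two near centers at horizontal distance at most $4$ are at vertical distance at most $10$, so they coincide. Hence the bumps have disjoint supports, and $w_l$ is $7$-Lipschitz. In the original coordinates its slope is at most $7\eps10^{-l}<\eps10^{-(l-1)}$.

We claim that $|w_l(g')-c_d|\ge2$ whenever $c$ is a center and $|g'-c'|\le1$. If $c$ is near, then $w_l(g')\ge c_d-4+6$. If $c$ is not near and no bump is present at $g'$, the distance exceeds $3-1$. If the bump of another center $\tilde c$ is present, then $|c'-\tilde c'|\le3$. This forces $|c_d-\tilde c_d|>20$, while $|w_l(g')-\tilde c_d|\le11$. The claim follows.

In the original coordinates, the later steps move the graph by at most $6\sum_{i<l}10^i<10^l$. So the graph of $w_1$ misses the plates of level $l$, for every $l\le n$. The total displacement is less than $7\cdot10^n$.
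\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}(i)]
Construct the plates for every $j$. Declare two points of $C$ in one orbit $E_n$-equivalent if no $n$-clear wall has exactly one of them strictly above it. These equivalence relations increase with $n$. Their classes are bounded in each direction $N_j$ by Lemma~\ref{bend}, hence finite. Any two points of an orbit lie in a common plate for each $j$, so $\bigcup E_n$ is the orbit relation.

To see that $E_n$ is Borel, note that the $\eps$-Lipschitz functions form a $\sigma$-compact Polish space under locally uniform convergence. Being $n$-clear is a closed condition, since plates are open. So the $n$-clear walls separating a given pair form a $\sigma$-compact section of a Borel set, and the Arsenin--Kunugui theorem~\cite[18.18]{K2} applies. So far we have not used $H$; thus every free flow has a tower on $C$.

Let $k_n(x)$ be the largest $k\le n$ such that, for each $j$, the ball $B_kx$ lies in a plate for $N_j$ of level at most $n$. Put $k_n(x)=0$ if there is no such $k$. Then $k_n\to\infty$. Lemma~\ref{cut} applies to the non-empty sets~\eqref{Ki} and the family of $n$-clear walls. Hence $k_n$ is admissible.
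\end{proof}

\subsection{Flat walls}
The idea of cutting along hyperplanes comes from~\cite{GW}, where it is used for entire functions and invariant measures.

\begin{proof}[Proof of Theorem~\ref{B}(ii)]
Take a tower $(F_n)$ on $C$. After passing to a subsequence, the set $C\cap B_{5^n}y$ lies in a single $F_n$-class for all $y$ outside a set of measure $2^{-n}$. To an $F_n$-class with base point $o$, attach the grid
\[\{go:\ g\cdot N_j\in t_n+4^n\Z\text{ for some }j\}.\]
If $t_n$ is uniformly distributed on $[0,4^n]$, this grid meets a given ball of radius $2^n$ with probability at most $2d\,2^{-n}$. By Fubini's theorem and the Borel--Cantelli lemma, we can fix the numbers $t_n$ so that, for almost every $y$ and all large $n$,
\begin{equation}\label{good}
C\cap B_{5^n}y\text{ lies in one }F_n\text{-class, whose grid misses }B_{2^n}y.
\end{equation}

Declare two points $E_n$-equivalent if, for every $m\ge n$, they lie in the same $F_m$-class and in the same half-open cell of its grid. Put $k_n(x)=n$ if the $E_{n+1}$-class of $x$ lies in one $F_n$-class whose grid misses $B_nx$. Otherwise put $k_n(x)=0$. The non-empty sets~\eqref{Ki} lie in distinct open cells of one grid, so $k_n$ is admissible by Lemma~\ref{cut}.

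The orbits on which $\bigcup E_n$ is the orbit relation and $k_n\to\infty$ form an invariant Borel set. Since $E_{n+1}$-classes have diameter $O(4^n)$, this set contains every $y$ that satisfies~\eqref{good} for all large $n$.
\end{proof}

\section{Applications of the main theorem}
We now prove the existence statements in Theorems~\ref{C} and~\ref{D}. Let $H'$ be a closed invariant subspace of $\cF^p$. By the Hahn--Banach theorem, compact sets $K_+$ and $K_-$ are independent for $H'$ provided that
\begin{equation}\label{dual}
\mu_++\mu_-\perp H'\quad\Longrightarrow\quad\mu_+\perp H'
\end{equation}
for all vector distributions $\mu_\pm$ supported in $K_\pm$. When $H'=H_i$ and $A$ is one of the vectors in (F2), we write
\[F_\pm(\zeta)=\langle\mu_\pm,A(x,\zeta)e^{ix\cdot\zeta}\rangle.\]
These functions are entire and of exponential type. The assumption in~\eqref{dual} gives $F_+=-F_-$ on $V_i$, and the conclusion follows once every such $F_+$ vanishes on $V_i$.

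\subsection{Stationary solutions}
For a single equation, the next lemma is closely related to John's theorem on solutions with bounded support in a slab~\cite{J}. See~\cite{CK} for recent Runge theorems for constant coefficient systems.

\begin{lemma}\label{flat}
Let $\theta\in(V_i)_\infty$ and $N=\Im\theta\ne0$. Two compact sets strictly separated by a hyperplane orthogonal to $N$ are independent for $H_i$.
\end{lemma}
\begin{proof}
After a translation, $\pm x\cdot N>2\delta$ on $K_\pm$ for some $\delta>0$. Let $\zeta_0\in V_i$, and take $\zeta(z)$ from Lemma~\ref{curve}. The function $F_+(\zeta(z))=-F_-(\zeta(z))$ has exponential type in the half-plane $\Im z\ge e^a$. On the line $z=t+ie^a$ we have $\Im\zeta(z)=tN+o(|t|)$. The Paley--Wiener estimate for $F_+$ bounds the function by $O(e^{-\delta|t|})$ as $t\to+\infty$. The estimate for $F_-$ gives the same bound as $t\to-\infty$. By (F4) the function vanishes, and so $F_+(\zeta_0)=0$.
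\end{proof}

\begin{proof}[Proof that (a) implies (b) and (c) in Theorem~\ref{C}]
Fix $i$. If a real linear form vanishes on $\Im(V_i)_\infty$, then it vanishes on the complex cone $(V_i)_\infty$. By (a) and Lemma~\ref{curve}(i), the form is zero. Hence $\Im(V_i)_\infty$ contains a basis of $\R^d$, and Theorem~\ref{B}(ii) applies to $H_i$.

Theorem~\ref{A} and Corollary~\ref{sum} now show that, for every free flow with a probability measure, $H$ has the lifting property over an invariant Borel set of full measure. Take $Z=\cF^p$ and $\pi=P(D)$. For (b), let $X=\free(Y)$. For (c), let $X$ be the product of $Y$ with a free probability-preserving flow, equipped with the product measure, and let $\phi$ be the projection.
\end{proof}

\subsection{Operators that are elliptic on a plane}
\begin{proof}[Proof of Theorem~\ref{D}(iii)]
The planes on which the principal part has no non-trivial zero form an open set. So there is a basis of unit vectors, each of which lies in such a plane. By Theorems~\ref{A} and~\ref{B}, it suffices to prove~\eqref{dual} for $H$ across walls of small slope with these normals.

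Choose orthonormal coordinates in which the normal is $e_d$ and the plane is $\Pi=\operatorname{span}(e_1,e_d)$. Choose $\eps>0$ so that $\xi+\eta$ is non-characteristic whenever $\xi\in\Pi\setminus\{0\}$ and $|\eta|\le\eps|\xi|$. Let a wall $x_d=w(x')$ of slope $\eps$ separate $K_+$ from $K_-$. By mollification we may take $w$ smooth. Put $t=x_d-w(x')$, and choose a strip $S=\{|t|<\delta\}$ that misses $K_\pm$.

If $\mu_++\mu_-\perp H$, then $\mu_++\mu_-=P(-D)v$ for a compactly supported distribution $v$, because $P(D)$ is surjective on $\cF$. Suppose that $\supp v$ meets $S$. Then $x_1+(\delta^2-t^2)^{-1}$ attains a minimum on $S\cap\supp v$. Its gradient there has the form $e_1+\kappa e_d-\kappa\nabla w$, which is non-characteristic. This contradicts Holmgren's theorem~\cite[Thm.~8.6.5]{H}. Thus $v$ vanishes on $S$. If $v_+$ is the part of $v$ on the side of $K_+$, then $\mu_+=P(-D)v_+$, which annihilates $H$.
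\end{proof}

\subsection{Systems in two variables}
\begin{lemma}\label{plane}
Let $d=2$, and suppose that $(V_i)_\infty$ contains a vector $\theta$ with linearly independent real and imaginary parts. Then two compact sets strictly separated by any wall are independent for $H_i$.
\end{lemma}
\begin{proof}
Let the wall be $x_2=w(x_1)$. Choose a strip $S=\{|x_2-w(x_1)|<\delta\}$ and an open rectangle $\Omega$ such that $\Omega\setminus\overline S$ has two simply connected components $\Omega_\pm\supseteq K_\pm$. The map $\ell(x)=-i\theta\cdot x$ is a real-linear isomorphism of $\R^2$ onto $\C$. For $y$ far from $\Omega$, a branch of $\arg\ell(x-y)$ varies by less than $\pi/8$ as $x$ ranges over $\Omega$.

Choose continuous branches $\alpha_\pm(x,y)$ of $\arg\ell(x-y)$ on $\Omega_\pm\times S$ so that, for $y$ far to the left, they are restrictions of one branch on $\Omega$. For $y$ far to the right, they are restrictions of two branches that differ by $\pm2\pi$. Indeed, a path along $S$, closed up outside $\Omega$, winds once around one of the sets $\Omega_\pm$ and not around the other.

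Let $\zeta_0\in V_i$, and take $\zeta=\zeta(e^\omega)$ from Lemma~\ref{curve}. Let $\gamma(\alpha)$ be the contour that runs vertically from $a$ to $a-i\alpha$ and then horizontally to the right. For $\Re\omega_0<a$ and $y\in S$, define
\[U(y)=\sum_\pm\Bigl\langle\mu_\pm,\ \int_{\gamma(\alpha_\pm(x,y))}A(x,\zeta)\,e^{i(x-y)\cdot\zeta}\,\frac{d\omega}{\omega-\omega_0}\Bigr\rangle,\]
where $\mu_\pm$ act in $x$. We have $i(x-y)\cdot\zeta=-e^\omega\ell(x-y)+o(|e^\omega|)$, so the integrands decay doubly exponentially. By Cauchy's theorem, $\alpha_\pm$ may be replaced by any number within $\pi/4$ of it. Hence the integrals are real-analytic in $(x,y)$, and $U$ is real-analytic on $S$.

For $y$ far to the left, one contour serves for all $x$ and both signs. Then $U(y)=0$, because $F_++F_-=0$ on $V_i$. Therefore $U\equiv0$. Now fix $y$ far to the right. The equation $U(y)=0$ becomes
\[\int_{\partial W}\frac{\Psi(\omega)\,d\omega}{\omega-\omega_0}=0,\qquad\Psi(\omega)=F_+(\zeta)e^{-iy\cdot\zeta},\]
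where $W$ is a horizontal half-strip of width $2\pi$. Within $\pi/8$ of the horizontal sides of $W$ we have $\Psi=O(\exp(-c|e^\omega|))$ for some $c>0$.

This Cauchy integral vanishes for $\Re\omega_0<a$, hence everywhere outside $\overline W$. By the jump formula it equals $2\pi i\Psi$ inside $W$. It is bounded at distance at least $\pi/8$ from $\partial W$, so $\Psi$ is bounded on $W$. In the variable $z=e^\omega$, the function $\Psi$ is thus bounded on the exterior of a disk slit along a ray, and it decays exponentially in an angle around the slit. Apply (F4) to a half-plane in this domain with boundary parallel to the slit. We obtain $\Psi\equiv0$, and so $F_+(\zeta_0)=0$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{D}(i)]
If $(V_i)_\infty$ contains no $\theta$ as in Lemma~\ref{plane}, then it lies in a finite union of complexified real lines. By Lemma~\ref{curve}(i), some zero divisor then has a product of real linear forms as its principal part. This is excluded. So Theorem~\ref{B}(i) applies to every $H_i$, and we conclude by Theorem~\ref{A} and Corollary~\ref{sum}.
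\end{proof}

\section{Lack of equivariant inverses}

\subsection{A consequence of Runge towers}
Here $H=\ker P(D)$.

\begin{lemma}\label{iso}
Suppose that a free flow $X$ has a Runge tower. There are Borel functions $\rho_n:X\to\N$, increasing pointwise to infinity, with the following property. For every $y$ and $n$ there is an $R$ such that, for all $h_0\in H$, all finite $S\subseteq\R^d\setminus B_R$ and all $\eta>0$, some $h\in H$ satisfies
\[\|h-h_0\|_{\rho_n(y)}<\eta,\qquad\|\tau^gh\|_{\rho_n(gy)}<\eta\quad(g\in S).\]
\end{lemma}
\begin{proof}
Put $\kappa_n=\min(n,\inf_{m\ge n}k_m)$. Let $\rho_n(y)$ be the largest $r\in\N$ such that $B_ry\subseteq B_{\kappa_n(x)}x$ for some $x\in C$. The union $C_0$ of the $E_n$-classes that meet $B_ny$ is finite. Choose $R>n$ with $C_0\subseteq B_{R-n}y$. Define $a(ty)=\tau^th_0$ for $ty\in C_0$, and put $a=0$ at the other points of $C$ in the orbit. Then $a$ is equivariant on each $E_n$-class.

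Take an $E_m$-class, $m>n$, containing all points of $C$ within distance $n$ of $y$ or of $Sy$. Apply admissibility successively at the levels $n,\dots,m-1$. This approximates $a$ on that class, in the seminorms $\|\cdot\|_{\kappa_n(x)}$, by an equivariant map $ty\mapsto\tau^th$. The points of $C$ within distance $n$ of $Sy$ lie outside $C_0$, so $h$ has the required properties.
\end{proof}

\subsection{A right-hand side that tests solvability}
For the rest of the proofs of Theorems~\ref{C} and~\ref{D}, let $Q$ be a zero divisor with principal part $\prod(v_i\cdot\zeta)$, where the $v_i$ are real unit vectors. Let $\R^d$ act on $\T=(\R/2\pi\Z)^{d+1}$ by $gy=y+(\lambda_j\cdot g)_j$. For generic $\lambda_1,\dots,\lambda_{d+1}\in\R^d$, the group $\sum\Z\lambda_j$ is dense in $\R^d$, and for each $i$ the numbers $\lambda_j\cdot v_i$ are rationally independent. Then the flow is free, and every line $\R v_i$ acts minimally.

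\begin{lemma}\label{test}
There is an equivariant Borel $f:\T\to\free(Y)$ with the following property. If $\phi:X'\to\T$ and $u:X'\to\cF^p$ are equivariant Borel maps with $P(D)u=f\circ\phi$, then $X'$ has a Runge tower.
\end{lemma}
\begin{proof}
Take a tower on a $1$-dense cross-section $C$, and the cocycle $c$ of Proposition~\ref{wild}. Fix a test function $\chi\ge0$ that is positive on $B_1$. Define
\[\gamma(y)=-\frac{\sum_g\chi(\cdot-g)\,\tau^{-g}c(g,y)}{\sum_g\chi(\cdot-g)}\in\cF^p,\]
where both sums run over $\{g:gy\in C\}$. The cocycle identity gives $\gamma(gy)=\tau^g\gamma(y)+c(g,y)$. Since $c$ takes values in $H$, the map $f=P(D)\gamma$ is equivariant. Given $\phi$ and $u$, the map $\gamma\circ\phi-u$ takes values in $H$ and solves the pullback of~\eqref{cob}. So Proposition~\ref{wild} applies.

It remains to remove periods, and for this we may add any equivariant Borel map to $\gamma$. Since $M$ has torsion, $P\neq0$. Choose $e\in\C^p$ with $Pe\not\equiv0$, and a smooth function $\Phi$ on $\T$ whose Fourier coefficients are all non-zero. Put $u_1(y)(t)=\Phi(ty)e$. Suppose that $f(y)$ and $f(y)+P(D)u_1(y)$ have non-zero periods $g$ and $g'$. Then $(\tau^g-1)(\tau^{g'}-1)P(D)u_1(y)=0$, so
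\[(e^{ig\cdot\lambda}-1)(e^{ig'\cdot\lambda}-1)P(\lambda)e=0\]
for a dense set of $\lambda\in\R^d$. This is impossible. It therefore suffices to add $u_1$ to $\gamma$ on the invariant Borel set where $f$ is periodic.
\end{proof}

Choose a row $T\notin J$ with $QT\in J$. Then $Q(D)T(D)h=0$ for all $h\in H$. By (F1) and translation invariance, there are $h_0\in H$ and a Gevrey function $\varphi$ as in (F3), supported in $B_1$, with $\int\varphi\,T(D)h_0\ne0$. Call two test functions \emph{equivalent} if their difference lies in $Q(-D)C_c^\infty$. Equivalent functions have the same integral against $T(D)h$ for every $h\in H$.

Put $r_1=10+\deg T$. With the notation of Lemma~\ref{iso}, that lemma gives the following statement for any flow with a Runge tower.
\begin{itemize}
\item[$(*)$] If $\rho_n(y)\ge r_1$, then $\varphi$ is not equivalent to a finite sum of test functions, each supported in a ball $g+B_{\rho_n(gy)}$ with $|g|>R$ and $\rho_n(gy)\ge r_1$.
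\end{itemize}
Both remaining proofs contradict $(*)$.

\subsection{Lack of stationary solutions}
\begin{proof}[End of the proof of Theorem~\ref{C}]
Suppose that (a) fails, so that we may take all $v_i$ equal to one vector $v$. The solution $w$ given by (F3) is supported in $B_1+\R_{\ge0}v$. Cutting it off between the hyperplanes $x\cdot v=t$ and $x\cdot v=t+1$ shows that, for every $t>1$, the function $\varphi$ is equivalent to one supported in $tv+B_2$.

It follows that no free flow with an invariant probability measure has a Runge tower. Otherwise some set $\{\rho_n\ge r_1\}$ would have positive measure. By Poincar\'e recurrence, it would contain a point $y$ together with $(tv)y$ for arbitrarily large $t$. This contradicts $(*)$.

Take $f$ from Lemma~\ref{test}, and let $y$ be uniformly distributed on $\T$. Suppose that a stationary $u$ exists with $P(D)u$ distributed as $f(y)$. The relatively independent joining of $y$ and $u$ over this common factor is an invariant probability measure on
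\[X'=\{(y,u)\in\T\times\cF^p:\ P(D)u=f(y)\}.\]
But $X'$ has a Runge tower by Lemma~\ref{test}, a contradiction. So (c) fails. Since $f$ takes values in $\free(Y)$, (b) fails for the law of $f(y)$.
\end{proof}

\subsection{Lack of Borel inverses}
Here Baire category replaces recurrence. A similar contrast between measure and category occurs in descriptive combinatorics on grids~\cite{BB}.

\begin{proof}[Proof of Theorem~\ref{D}(ii), and of necessity in (i)]
If the $v_i$ span a line, Theorem~\ref{C} applies. So let them span a plane $\Pi$, and suppose that $P$ is Borel invertible. By Lemma~\ref{test}, $\T$ has a Runge tower. We shall move $\varphi$ into a distant ball, leaving remainders in small balls along the way.

\emph{Choice of the orbit.} Some set $\{\rho_{n_1}\ge r_1\}$ is comeager in a non-empty open set $U$. By minimality, there is an $L$ such that every orbit segment of length $L$ parallel to some $v_i$ meets $U$. Let $\nu_1,\dots,\nu_{2l}$ be the unit vectors in $\Pi$ that are orthogonal to some $v_i$. Consider the polygons
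\begin{equation}\label{poly}
\{x\in\Pi:\ (x-g_0)\cdot\nu_j\le t_j\text{ for all }j\},\qquad t_j\in\{t,t+1\},\quad t\ge t_0,
\end{equation}
where $g_0\in\Pi$. Fix a large integer $t_0$, depending only on $L$ and the $v_i$. Each polygon then has $2l$ sides. Their lengths are comparable to $t$ and exceed $3L$.

Say that a function is supported \emph{over} $K\subseteq\Pi$ if it is supported in $K+(\Pi^\perp\cap B_1)$. Choose $r_2\ge r_1$ so that functions supported over the smallest polygon are supported in $g_0+B_{r_2-1}$. Choose $n\ge n_1$ such that $\{\rho_n\ge r_2\}$ is comeager in a non-empty open set $U'$. Pick $y\in U$ whose $\Q^d$-orbit avoids both meager exceptional sets. Then $\rho_n(y)\ge r_1$. Take $R$ from Lemma~\ref{iso}.

Call $g$ \emph{marked} if $gy\in U$ and $|g|>R+1$. Passing to a nearby rational point shows that $g+B_5$ then lies in one of the balls allowed in $(*)$. By minimality, we can choose $g_0\in\Pi$ arbitrarily far away with $g_0y\in U'$. Then $g_0+B_{r_2-1}$ also lies in an allowed ball. If a side of a polygon~\eqref{poly} meets $B_{R+1}$, its length is comparable to $|g_0|$. So, for $|g_0|$ large, the middle third of every side of every polygon contains a marked point.

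\emph{Moving one side.} Let $K$ be a polygon~\eqref{poly}, and let $K'$ be obtained by lowering one $t_j$ from $t+1$ to $t$. We claim that a Gevrey function supported over $K$ is equivalent to the sum of one supported over $K'$ and one supported within distance $5$ of a marked point.

Choose orthonormal coordinates $(x_1,x_2)$ in $\Pi$, with the origin at a marked point in the middle third of the moving side and with $K\subseteq\{x_2\le0\}$. Then $K'=K\cap\{x_2\le-1\}$. By a partition of unity and symmetry, it suffices to treat a function $\varphi_1$ supported over $K\cap\{x_1\le-1,\ x_2\ge-2\}$.

Change the signs of the $v_i$ so that each equals $e_1$ or has negative second coordinate. The directions $\pm v_i$ are exactly the directions of the sides of $K$. Hence the $v_i$ now generate the tangent cone $\Gamma$ of $K$ at the left endpoint $x_*$ of the moving side. Since $K\subseteq x_*+\Gamma$, (F3) gives a solution of $Q(-D)w=\varphi_1$ supported over $x_*+\Gamma$.

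Let $\chi(x_1,x_2)$ be a Gevrey cutoff that equals $1$ on $\{x_1\le-1,\ x_2\ge-2\}$ and is supported in $\{x_1\le0,\ x_2\ge-3\}$. Because $t_0$ is large, the intersection of the latter set with $x_*+\Gamma$ lies in $K$. So $\chi w$ is supported over $K$. The function $\varphi_1-Q(-D)(\chi w)$ is equivalent to $\varphi_1$, and it is supported over
\[\bigl(K\cap\{x_2\le-2\}\bigr)\cup\bigl([-1,0]\times[-3,0]\bigr).\]
One more partition of unity proves the claim.

\emph{Conclusion.} The function $\varphi$ is supported over a large polygon~\eqref{poly} with all $t_j$ equal to one integer. Lower the $t_j$ in cyclic order until they all equal $t_0$, applying the claim at each step. The resulting sum contradicts $(*)$.
\end{proof}

\subsection{Entire functions of several variables}
Theorem~\ref{E} rests on the following lemma, whose proof uses Hartogs' classical argument on radii of convergence.

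\begin{lemma}\label{cage}
Let $n\ge2$ and $\Lambda\subseteq\C^n$. Suppose that every real segment of length $L$ passes within $1/4$ of a point of $\Lambda$. Then, for all sufficiently large $r$ and every entire $f$,
\[\max_{B_r}|f|\le\sup\bigl\{|f(z)|:\ z\in\lambda+B_1,\ \lambda\in\Lambda,\ r-1\le|\lambda|\le r+1\bigr\}.\]
\end{lemma}
\begin{proof}
We may assume that $f$ is non-constant. After a unitary map, the maximum is attained at $z^*=(r,0,\dots,0)$. Restrict to the plane of the first two coordinates. Some point $(r,t)$ with $0\le t\le L$ is within $1/4$ of a point $\lambda\in\Lambda$. For large $r$ we have $r-1\le|\lambda|\le r+1$. The bidisk of radius $1/2$ about $(r,t)$ lies in $\lambda+B_1$.

If the inequality fails, then $1/(f-f(z^*))$ is holomorphic on this bidisk and on the interior of $B_r$. Expand it as
\[\sum_ja_j(z_2)(z_1-r+1)^j,\qquad|z_2|\le L+1,\]
and let $\varrho(z_2)$ be the radius of convergence. There is a pole at $z^*$, so $\varrho(0)=1$. Everywhere $\varrho\ge1-\delta$, where $\delta=r-\sqrt{r^2-(L+1)^2}$ tends to $0$ as $r\to\infty$. For large $r$, the disks $\{|z_1|<r-\delta\}$ and $\{|z_1-r|<1/2\}$ cover $\{|z_1-r+1|\le1.1\}$, since $1.1^2<5/4$. Hence $\varrho\ge1.1$ when $|z_2-t|<1/2$.

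The subharmonic functions $j^{-1}\log|a_j|$ are uniformly bounded above, by Cauchy's estimates. The sub-mean inequality on $\{|z_2|<L+1\}$ and Fatou's lemma give
\[0=-\log\varrho(0)\le-\log(1-\delta)-\frac{\log1.1}{4(L+1)^2}.\]
This is false once $r$ is large in terms of $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{E}]
We use two results of Solomon and Weiss~\cite[Thm.~1.3 and \S4]{SW}. First, $\R^{2n}$ has a free continuous action on a compact homogeneous space $X$ for which every one-parameter subgroup is uniquely ergodic. The invariant measure has full support, so every such subgroup acts minimally. Second, $\R^{2n}$ contains a uniformly discrete \emph{dense forest}. This means a set that, for every $\delta>0$, comes within $\delta$ of all sufficiently long segments.

(i) For some $m$, the set $\{y:\max_{B_1}|F(y)|\le m\}$ is comeager in a non-empty open set $U$. By minimality and the compactness of $X\times S^{2n-1}$, there is an $L$ such that every orbit segment of length $L$ meets $U$. For comeager many $y$ we have $|F(y)|\le m$ on $\Lambda+B_1$, where $\Lambda=\{g\in\Q^{2n}:gy\in U\}$. By Lemma~\ref{cage}, $F(y)$ is bounded, hence constant.

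(ii) Take $K\in\mfR$ containing $B_1$. By dilating a dense forest, we obtain a set $\Lambda$ as in Lemma~\ref{cage} whose mutual distances exceed $\operatorname{diam}K$. For large $r$, the set $K$ and the finitely many sets $K+\lambda$ with $\lambda\in\Lambda$ and $r-1\le|\lambda|\le r+1$ are pairwise disjoint. By the lemma, no entire function is close to $1$ on $K$ and close to $0$ on the others.
\end{proof}

With $K=B_1$, the last argument gives a finite union of disjoint closed unit balls that is not polynomially convex. By Kallin's theorem~\cite{Ka}, this cannot happen with three balls.

\end{document}
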